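# Sharp and uniform-in-time propagation of chaos for Sherrington–Kirkpatrick Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rate at which soft-spin Sherrington–Kirkpatrick (SK) Langevin dynamics converges to its dynamical mean-field limit. The couplings are sub-Gaussian and may be symmetric, asymmetric or partially symmetric. In zero field and at every temperature, the quenched law of $k$ trajectories is at Wasserstein distance of order $k/\sqrt N$ from the product limit. Quenched chaos holds in total variation if and only if $k=o(\sqrt N)$. If the third moments of the couplings vanish, the averaged law converges at rate $k/N$. For Gaussian couplings at high temperature, the sharp quenched rate holds uniformly in time, including for double-well potentials. This answers four questions of Arnese and Hu.

## 1. Introduction

### 1.1 The model

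Consider $N$ spins in $(-1,1)$ evolving by
$$dX_t=\big(-U'(X_t)+JX_t\big)dt+dW_t,\qquad X_0\sim\mu_0^{\otimes N},\qquad J=\beta\xi/\sqrt N. \tag{1}$$
Here $U'$ acts coordinatewise, $\beta>0$, and $X_0,W,\xi$ are independent. We assume the following throughout.

* $U\in C^2(-1,1)$, $U''\ge -L$ for some $L\ge0$, and the free diffusion $dx=-U'(x)dt+dw$ never reaches $\pm1$.
* $\mu_0$ is a law on $(-1,1)$ satisfying Talagrand's $T_2$ inequality, for example a point mass or the uniform law. On a bounded interval, $T_2$ follows from a Poincaré inequality [BGL].
* The pairs $(\xi_{ij},\xi_{ji})$, $i<j$, are i.i.d., centred and sub-Gaussian. Their law is invariant under swapping the coordinates, with $E\xi_{12}^2=1$ and $E\xi_{12}\xi_{21}=\gamma$. The diagonal entries are i.i.d., centred, sub-Gaussian (possibly zero) and independent of the pairs.

The SK model is $\gamma=1$, and the asymmetric model has $\gamma=0$. *Zero field* means that $U$ and $\mu_0$ are even. The disorder is *unskewed* if $E\xi_{12}^3=E\xi_{12}^2\xi_{21}=0$, as it is for Gaussian or $\pm1$ couplings.

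The limit predicted by dynamical mean-field theory [SZ] is the law $\mu$ of
$$dx_t=\Big(-U'(x_t)+g_t+\gamma\beta^2\int_0^tR(t,s)x_s\,ds\Big)dt+dw_t,\qquad x_0\sim\mu_0. \tag{2}$$
Here $g$ is a centred Gaussian process with covariance $\beta^2K$, independent of $(x_0,w)$, and
$$K(t,s)=E[x_tx_s],\qquad \int R(t,s)f(s)\,ds=E\Big[x_t\int f\,dw\Big]\quad (f\in L^2). \tag{3}$$
Proposition 7 shows that (2)–(3) has a unique solution.

Let $P^k_J$ be the law of $(X^1,\dots,X^k)$ on $[0,T]$ given $J$, and let $\bar P^k=EP_J^k$. We write $H$ for relative entropy and $\mathrm{TV}$ for total variation. The Wasserstein distance $\mathcal W_2$ uses the metric $(\sum_i\sup_t|x^i_t-y^i_t|^2)^{1/2}$.

### 1.2 Previous results

For Gaussian couplings, Ben Arous and Guionnet [BG1, BG2] and Guionnet [Gu] proved averaged and quenched propagation of chaos without rates. Universality was proved for asymmetric couplings in [DLZ], for affine drifts in [DG], and for asymmetric neural networks, with a logarithmic rate, in [To]. Fan, Misiakiewicz, Wang and Wen [FMWW] obtained the qualitative limit for orthogonally invariant couplings and analysed its long-time behaviour under rapid mixing.

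The best quantitative results for (1) are due to Arnese and Hu [AH]. They treat zero field, bounded time intervals, and i.i.d. asymmetric couplings satisfying $T_2$. Their quenched $\mathcal W_1$ rates for time marginals are $N^{-1/2}$ for $k=1$, $N^{-1/2}\log N$ for $k=2$, and $kN^{-1/k}$ for $k\ge3$. Their averaged rate is $\sqrt{k/N}$. The open problems in [AH, §1.5] include:

1. rates for symmetric couplings;
2. the quenched rate $k/\sqrt N$ in $\mathcal W_2$ on path space;
3. the averaged rate $k/N$;
4. estimates uniform in time.

Sharp and uniform rates are known for mean-field systems without disorder [La, LL, AL]. Those results do not cover couplings of size $N^{-1/2}$.

### 1.3 New results

**Theorem 1 (sharp quenched rate).** Assume zero field. For all $\beta,T>0$ there is $C$ such that, for $1\le k\le N$,
$$E\,H(P_J^k|\mu^{\otimes k})+E\,\mathcal W_2^2(P^k_J,\mu^{\otimes k})\le Ck^2/N .$$
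If $\gamma>-1$, then for large $N$, uniformly in $2\le k\le N$,
$$E\,H(P_J^k|\mu^{\otimes k})\asymp E\,\mathcal W_2^2(P^k_J,\mu^{\otimes k})\asymp \frac{k^2}N,\qquad E\,\mathrm{TV}(P_J^k,\mu^{\otimes k})\asymp\min\Big(1,\frac k{\sqrt N}\Big).$$

**Theorem 2 (averaged rate).** With or without a field, and for all $\beta,T>0$, we have $H(\bar P^k|\mu^{\otimes k})\le Ck/N$. If the disorder is unskewed, then
$$H(\bar P^k|\mu^{\otimes k})\le Ck^2/N^2 .$$
In zero field the same bounds hold for $\mathcal W_2^2$.

Fix $\tau>0$, and let a subscript $[t]$ denote the law on the window $[t,t+\tau]$.

**Theorem 3 (uniformity in time).** Assume zero field and Gaussian disorder. There is $\beta_0>0$, independent of $\tau$, such that for $\beta\le\beta_0$ and $1\le k\le N$,
$$\sup_{t\ge0}E\Big[\mathrm{TV}^2\big(P^k_{J,[t]},\mu_{[t]}^{\otimes k}\big)+\mathcal W_2^2\big(P^k_{J,[t]},\mu_{[t]}^{\otimes k}\big)\Big]\le \frac{Ck^2}N .$$
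For any unskewed disorder the same holds with an extra factor $(\log 2N)^C$. Moreover, $\mu_{[t]}$ converges exponentially fast in total variation as $t\to\infty$.

No convexity of $U$ is needed. We do not claim that $\beta_0$ is the critical value.

### 1.4 Method

We start from the identity
$$E\,H(P^k_J|\mu^{\otimes k})=I(J;X^1,\dots,X^k)+H(\bar P^k|\mu^{\otimes k}), \tag{4}$$
where $I$ is mutual information.

For the first term, observing $k$ spins changes the law of the others by entropy $O(k)$. We deduce that the Fisher information about $J$ has trace $O(k^2)$.

For the second term, the conditional mean of a local field approximately solves a Kalman smoothing equation. An entropic Bessel inequality then turns a global entropy bound into the local rate $k^2/N^2$, without a BBGKY hierarchy.

Filtering out the disorder and expanding its posterior mean are ideas from [AH]. We also use the cavity idea from spin glass theory, superadditivity of entropy as in [BZ], and coupling by change of measure [ATW].

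## 2. Preliminaries

We write $\|J\|$ and $\|J\|_F$ for the operator and Frobenius norms, $\|Z\|_p$ for probabilistic $L^p$ norms, and $\|f\|_{(t)}$ for the norm of $L^2[0,t]$. The symbols $P_J,E_J$ denote conditioning on $J$. For each $N$, all quantities in the theorems are bounded, so we may take $N$ large.

An *edge* is a set $e=\{i,j\}$. Put $J_e=(J_{ij},J_{ji})$, and let $J_{-e}$ denote the other entries. Given an independent copy $J'$, let $J^e$ be $J$ with $J_e$ replaced by $J'_e$. On the time interval under consideration, define
$$S_{ij}=\int X^jdW^i,\qquad S_e=(S_{ij},S_{ji}),\qquad G_e=\operatorname{diag}\Big(\int (X^j)^2,\int (X^i)^2\Big).$$
If $i=j$, these objects have one component. By Girsanov's theorem, with $\delta_e=J'_e-J_e$,
$$\mathcal L_e:=dP_{J^e}/dP_J=\exp\big(\delta_e\cdot S_e-\tfrac12\delta_e^\top G_e\delta_e\big). \tag{5}$$

Call $J$ *good* if $\|J\|\le M_0\beta$ and $\max|J_{ij}|\le N^{-1/4}$. By standard bounds, $\|J\|$ is sub-Gaussian uniformly in $N$. For $M_0$ depending only on the law of $\xi$, the matrix is bad with probability at most $Ce^{-c\sqrt N}$.

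### 2.1 Standard facts

In (F1)–(F3), $\ell=\log dP/dQ$ and $H=H(P|Q)$.

**(F1)** By Cauchy–Schwarz and the comparison of Hellinger distance with entropy,
$$|E_PF-E_QF|\le\min(H,2)^{1/2}\big(\|F\|_{L^2(P)}+\|F\|_{L^2(Q)}\big).$$

**(F2)** $E_PF\le H+\log E_Qe^F$. Hence, if $F$ is centred and $\sigma$-sub-Gaussian under $Q$, then $(E_PF)^2\le2\sigma^2H$ and $E_PF^2\le C\sigma^2(1+H)$.

**(F3)** $E_Pe^{F-\ell}\le E_Qe^F$. Taking $F=0$ shows that $\ell_-$ has an exponential tail under $P$. If $\|Z\|_{L^q(Q)}\le q^4$ for all $q\ge2$, taking $F=c|Z|^{1/4}$ gives $\|Z\|_{L^p(P)}\le C_p(1+\|\ell\|_{L^{4p}(P)})^4$.

**(F4)** (Innovations; [LS, Ch. 7].) Let $B=W+\int v$, with $v$ adapted and $E\int|v|^2<\infty$. Let $\hat v_t$ be the conditional mean of $v_t$ given $B_{[0,t]}$ and some time-zero data. Then $\nu=B-\int\hat v$ is a Brownian motion in that filtration. The law $P$ of (data, $B$) is absolutely continuous with respect to the driftless law. Let $Q$ be a second such law, equivalent to the driftless law, with projected drift $\hat v^Q$. Then
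$$\log\frac{dP}{dQ}=\int(\hat v-\hat v^Q)\cdot d\nu+\frac12\int|\hat v-\hat v^Q|^2,\qquad H(P|Q)=\frac12E_P\int|\hat v-\hat v^Q|^2 .$$
We apply this to a spin path $x$ through $b_t=x_t-x_0+\int_0^tU'(x)$. Since $U''\ge-L$, the path $x$ is a causal function of $(x_0,b)$.

**(F5)** (Föllmer drift; see [Le].) Let $W$ be a Brownian motion under $Q$ in some filtration, and let $H(P|Q)<\infty$. There is an adapted $u$ such that $W-\int u$ is a Brownian motion under $P$ and $E_P\int|u|^2\le2H(P|Q)$.

**(F6)** Call $Z$ *$\sigma$-concentrated* if $F(Z)-EF(Z)$ is $\sigma$-sub-Gaussian for every 1-Lipschitz $F$. A function of Brownian motion that is $\sigma$-Lipschitz along Cameron–Martin shifts is $\sigma$-concentrated. By [Go], a law $m$ on a Polish space satisfies $\mathcal W_2^2(\cdot,m)\le2\sigma^2H(\cdot|m)$ if and only if all its powers are $\sigma$-concentrated for the $\ell^2$ product metric. The powers then satisfy the same inequality.

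**(F7)** [BBLM, Theorem 2.] For $q\ge2$,
$$\|\varphi(J)-E\varphi(J)\|_q\le C\sqrt q\,\Big\|\Big(\sum_e(\varphi(J^e)-\varphi(J))^2\Big)^{1/2}\Big\|_q .$$

### 2.2 Pathwise bounds and contraction

**Lemma 1.** Let $X,X'$ solve (1) on an interval of length at most $\tau$, with arbitrary initial points and with noises $W$ and $W+\int v$. Then $\Delta=X'-X$ satisfies
$$\sum_j\Big(\int|\dot\Delta^j|\Big)^2\le Ce^{C\|J\|}\Big(|\Delta_0|^2+\int|v|^2\Big),\qquad C=C(L,\tau).$$

*Proof.* We have $\dot\Delta^j=-\alpha^j\Delta^j+q^j$, where $\alpha^j\ge0$ and $q=L\Delta+J\Delta+v$. Grönwall's inequality bounds $\sup|\Delta|^2$, and hence $\int|q|^2$, by the right side. Integrating $\frac d{dt}|\Delta^j|\le-\alpha^j|\Delta^j|+|q^j|$ bounds $\int\alpha^j|\Delta^j|$. This gives $\int|\dot\Delta^j|\le|\Delta_0^j|+2\int|q^j|$. ∎

**Lemma 2 (steering).** Let $dx=(-U'(x)+h)dt+dw$. Let $y$ solve the same equation with the extra constant drift $(L+1)(x_0-y_0)$ until it meets $x$, and let $y=x$ afterwards. Then $|x-y|$ is nonincreasing and vanishes by time 1.

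*Proof.* While $0<|x-y|\le|x_0-y_0|$, its derivative is at most $L|x-y|-(L+1)|x_0-y_0|\le-|x_0-y_0|$. ∎

Let $\mathsf P_t$ be the semigroup of (1) for fixed $J$. Let $\omega(t)$ be the best constant in $\operatorname{Lip}(\mathsf P_tf)\le\omega(t)\operatorname{Lip}f$, for the Euclidean metric. Always $\omega(t)\le e^{(L+\|J\|)t}$.

**Lemma 3.** There are $\epsilon_0,\lambda,C>0$, depending only on $L$, such that $\omega(t)\le Ce^{-\lambda t}$ in every dimension whenever $\|J\|\le\epsilon_0$.

*Proof. One spin.* Let $dx=(-U'(x)+h)dt+dw$ and $x_0=z$, with $h$ deterministic and continuous. Put $\Pi=\exp(-\int_0^nU''(x))$. We claim that
$$E\big[E[\Pi|x_n]^2\big]\le C\vartheta^n, \tag{6}$$
with $C$ and $\vartheta<1$ depending only on $L$.

By Lemma 2 and (F4), the unit-time transition laws from $z$ and $z'$ have relative entropy at most $\frac12(L+1)^2|z-z'|^2$. The Bretagnolle–Huber inequality bounds their total variation distance by $\vartheta=1-\frac12e^{-2(L+1)^2}$.

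Take $f$ with bounded continuous derivative. Put $f_m=E[f(x_n)|x_m=\cdot\,]$ and $V_m=\operatorname{Var}f_m(x_m)$. We have three estimates.

* By (F1), letting $z'\to z$, we get $f_0'(z)^2\le CV_1$.
* $V_m\le\vartheta V_{m+1}$. Indeed, let $\mathcal K$ be the transition operator between the two $L^2$ spaces. Then $\mathcal K^*\mathcal K$ is self-adjoint and contracts oscillations by $\vartheta$. So its spectrum on centred functions lies in $[0,\vartheta]$.
* $V_n-V_{n-1}=E\operatorname{Var}(f(x_n)|x_{n-1})\le e^{2L}Ef'(x_n)^2$, by the Gaussian Poincaré inequality.

Together they give $f_0'(z)^2\le C\vartheta^nEf'(x_n)^2$. Since $f_0'(z)=E[\Pi f'(x_n)]$, duality gives (6).

*Many spins.* Start (1) from a point, and let $\Pi_i=\exp(-\int_0^nU''(X^i))\le e^{Ln}$. Suppose first that column $i$ of $J$ is zero. Conditioning on the other spins and using (6) gives $E[E[\Pi_i|X_n]^2]\le C\vartheta^n$.

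Restoring the column changes the path law by at most $\|J\|\sqrt n/2$ in total variation. Moreover,
$$E\big[E[\Pi_i|X_n]^2\big]=\sup_{0\le\phi\le e^{Ln}}E\big[2\Pi_i\phi(X_n)-\phi(X_n)^2\big].$$
So in general this quantity is at most $C\vartheta^n+e^{2Ln}\sqrt n\|J\|$.

Let $\|J\|\le1$. By Duhamel's formula, the Jacobian $\partial X_n/\partial X_0$ differs from $\operatorname{diag}(\Pi_i)$ by at most $ne^{(L+1)n}\|J\|$ in operator norm. Applying Cauchy–Schwarz to each $E[\Pi_i\partial_if(X_n)]$ gives
$$\omega(n)\le\big(C\vartheta^n+e^{2Ln}\sqrt n\|J\|\big)^{1/2}+ne^{(L+1)n}\|J\|.$$
Choose $n$, then $\epsilon_0$, to make this at most $1/2$, and iterate. ∎

**Convention.** We treat fixed $T$ and the following *high-temperature regime* simultaneously:
$$\text{zero field},\qquad M_0\beta\le\epsilon_0,\qquad T\le(\log N)^2.$$
The symbol $C_T$ denotes a constant independent of $N$ and $k$. In the high-temperature regime it is at most $C(1+T)^C$.

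We write $Z=\mathcal O(a)$ if, for each fixed $p$ and all large $N$, $\|Z\|_p\le C_Ta$ uniformly in the time parameters. The constants may depend on $p$.

### 2.3 Concentration

Let $V$ denote one of the vectors
$$X_u,\qquad \int_If\,dW\ \ (\|f\|_{L^2}\le1),\qquad\int_If\,dX\ \ (|f|\le1), \tag{7}$$
where $f$ is deterministic and $I\subset[0,T]$ is an interval containing $u$.

**Lemma 4.** Let $J$ be good. Under $P_J$:

(a) $X_t$ is $C_T$-concentrated. So are the path on a window of fixed length, and $V$ when $|I|\le1$. If $M_0\beta\le\epsilon_0$, these constants are uniform over all times.

(b) If $|I|\le1$ and $s$ is not interior to $I$, then $(X_s,V)$ is $C_T$-concentrated.

*Proof.* Consider an interval of bounded length. By Lemma 1, the path and $V$ are Lipschitz functions of the initial point and, along Cameron–Martin shifts, of the noise.

Let $F$ be 1-Lipschitz, and observe the martingale $\mathsf P_{t-r}F(X_r)$ at $r=t,t-1,\dots$ and at $r=0$. By (F6) its increments are conditionally sub-Gaussian, and so is its initial value. The squared parameters sum to at most $C\sum_{n\le t}\omega(n)^2$. This treats $X_t$, and also the transition laws.

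The other claims follow from the Markov property and a bounded number of uses of the following rule. Suppose $Z$ is $\sigma$-concentrated, $Z'$ given $Z=z$ is $\sigma'$-concentrated, and this conditional law is $\omega$-Lipschitz in $z$ for $\mathcal W_1$. Then, by conditioning on $Z$, the pair $(Z,Z')$ is $(\sigma'+(1+\omega)\sigma)$-concentrated. ∎

**Lemma 5.** For $V$ as in (7) and $s\le T$, let $F=N^{-1}X_s\cdot V$. Averaging also over the disorder,
$$\|F-EF\|_q\le C_Tq^4N^{-1/2}\qquad\text{for all }q\ge2.$$
The same holds for the system with one spin deleted.

*Proof.* By splitting $I$ we may assume the hypotheses of Lemma 4(b). Semiconvexity gives $|U'(x)|\le2xU'(x)+C$. Itô's formula for $(X^j)^2$ then gives
$$\int_I|U'(X^j)|\le C+2\int_I|(JX)^j|+2\Big|\int_IX^jdW^j\Big|.$$
Hence, for every $J$,
$$\big\||V|\big\|_{L^q(P_J)}\le C\sqrt N(\sqrt q+\|J\|). \tag{8}$$

Let $J$ be good, and project $V$ onto a ball of radius $C\sqrt N\ge E_J|V|$. This turns $F$ into a $CN^{-1/2}$-Lipschitz function of $(X_s,V)$, with error at most $N^{-1/2}(|V|-E_J|V|)_+$. By Lemma 4,
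$$\|F-E_JF\|_{L^q(P_J)}\le C_T\sqrt{q/N}. \tag{9}$$

It remains to treat $\varphi(J)=E_JF$. As a function of the path, $F$ depends explicitly on $J$ only through $W$. Changing $J_e$ changes it by at most $C|\delta_e|/N$. Thus
$$|\varphi(J^e)-\varphi(J)|\le|\operatorname{Cov}_J(F,\mathcal L_e)|+C|\delta_e|/N.$$
Suppose $J$ and $J'$ are good. Then $\operatorname{Var}_J\mathcal L_e\le e^{T|\delta_e|^2}-1\le2T|\delta_e|^2$, and $\sum_{e\ni i}|\delta_e|^2\le C$ for each $i$. For disjoint edges, the martingales $\mathcal L_e-1$ are orthogonal. Therefore
$$\operatorname{Var}_J\sum_ea_e\mathcal L_e\le2T\sum_i\Big(\sum_{e\ni i}|a_e||\delta_e|\Big)^2\le CT\sum_ea_e^2 .$$
By duality and (9), $\sum_e(\varphi(J^e)-\varphi(J))^2\le C_T/N$.

If $J$ or $J'$ is bad, (8) bounds this sum by $CN^2(1+\|J\|+\|J'\|)^2$. The indicator of that event has $L^{2q}$ norm at most $Ce^{-c\sqrt N/q}\le Cq^3N^{-3/2}$. Now apply (F7) to $\varphi$. Bound $F-E_JF$ by (9) for good $J$ and by (8) for bad $J$. ∎

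## 3. The limit equation and its stability

Let $\Theta$ be the set of pairs $\theta=(K,R)$ with the following properties. The kernel $K$ is a continuous covariance on $[0,T]^2$ with $|K|\le1$. The map $t\mapsto R(t,\cdot)$ is continuous into the unit ball of $L^2[0,T]$, and $R(t,\cdot)$ is supported in $[0,t]$. Put
$$d_t(\theta,\theta')^2=\|(K-K')(t,\cdot)\|_{(t)}^2+\|(R-R')(t,\cdot)\|_{(t)}^2 .$$

A process $x$ in $(-1,1)$ is *admissible* if $dx=(-U'(x)+h)dt+dw$ and $x_0\sim\mu_0$, with $h$ adapted and $\sup_tEh_t^2<\infty$. Formula (3) defines its kernels $\theta_x\in\Theta$.

For $\theta\in\Theta$, equation (2) is well posed by Girsanov's theorem and pathwise uniqueness. Let $\mu_\theta$ be the law of its solution and $\mathcal T\theta$ its kernels. The law $\mu_\theta$ is equivalent to the free law $P_0$.

We use one deterministic estimate repeatedly. If $K$ is a covariance and $\eta+\beta^2K\eta=r$ on $[0,t]$, then positivity of $K$ gives
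$$\|\eta\|_{(t)}\le\|r\|_{(t)},\qquad|\eta_s|\le|r_s|+\beta^2\|K(s,\cdot)\|_{(t)}\|r\|_{(t)}. \tag{10}$$

Define the path functional $m^t=m^t_\theta(x)$ as the solution of the linear equation
$$m^t_s=\beta^2\int_0^tK(s,u)(db_u-m^t_u\,du)+\gamma\beta^2(Rx)_s,\qquad s\le t. \tag{11}$$
For admissible $x$, define the *error* $\eta^t_s=E[h_s|x_{[0,t]}]-m^t_s$ and the *residual*
$$r^\theta_t(s)=E\Big[h_s-\beta^2\int_0^tK(s,u)\,dw_u-\gamma\beta^2(Rx)_s\ \Big|\ x_{[0,t]}\Big].$$
Since $dw=db-h\,du$, they satisfy $\eta^t+\beta^2K\eta^t=r_t^\theta$.

The solution of (2) has zero residual. Indeed, the Gaussian variable $g_s-\beta^2\int_0^tK(s,u)dw_u$ is uncorrelated with $w_v+\int_0^vg$ for every $v\le t$. It is therefore independent of $x_{[0,t]}$. So $m^t_t$ is the projected drift of $b$ under $\mu_\theta$. By (F4), every admissible $x$ satisfies
$$H_t:=H\big(\operatorname{Law}(x_{[0,t]})\,\big|\,\mu_\theta|_{[0,t]}\big)=\tfrac12E\int_0^t(\eta^s_s)^2ds. \tag{12}$$

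**Lemma 6.** Let $x$ be admissible, let $\theta,\theta'\in\Theta$, and put $\delta_t=d_t(\theta,\theta')$. Suppose $\|r^{\theta'}_t(s)\|_2\le\varepsilon$ for all $s\le t\le T$. Let $\kappa\ge1$ bound the operator norms on $L^2[0,T]$ of the covariances in $\theta$, $\theta_x$ and $\mathcal T\theta$. Then, with absolute constants $C$ and with $\Lambda=C\kappa^2\beta^4$,
$$H_t+d_t(\theta_x,\mathcal T\theta)^2\le C\kappa(T+\Lambda T^2)\varepsilon^2+\Lambda\int_0^t\delta_s^2\,ds+\Lambda^2\int_0^t\!\!\int_0^s\delta_u^2\,du\,ds .$$

*Proof.* Put $\rho_t^2=2H_t+E\|\eta^t\|_{(t)}^2$, and let $\|f\|_{(t)}=1$. Applying (F1) to $x_t\int_0^tfx$ bounds the difference of the covariance kernels, tested against $f$, by $2\sqrt{\kappa H_t}$.

For the response kernels, put $F=x_t\int_0^tf\,(db-m^t\,du)$. Then
$$E\Big[x_t\int_0^tf\,dw\ \Big|\ x_{[0,t]}\Big]=F-x_t\int_0^tf\eta^t ,$$
and the last term is absent for the solution of (2). So $F$ has $L^2$ norm at most $1+\rho_t$ under the law of $x$, and at most $1$ under $\mu_\theta$. By (F1), the two responses differ by at most $C\rho_t$. Hence the left side of the lemma is at most $C\kappa\rho_t^2$.

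Next, by the Itô isometry,
$$\|r_t^\theta(s)\|_2\le\varepsilon+\beta^2\|(K-K')(s,\cdot)\|_{(t)}+\beta^2\sqrt\kappa\,\|(R-R')(s,\cdot)\|_{(t)} .$$
Using the symmetry of $K-K'$, we obtain
$$Er^\theta_t(t)^2\le C(\varepsilon^2+\kappa\beta^4\delta_t^2),\qquad E\|r^\theta_t\|_{(t)}^2\le C\Big(t\varepsilon^2+\kappa\beta^4\int_0^t\delta_s^2\,ds\Big).$$
Insert these bounds into (10), noting that $\|K(s,\cdot)\|_{(t)}\le\sqrt\kappa$. ∎

**Proposition 7.** The map $\mathcal T$ has a unique fixed point $\theta\in\Theta$. We set $\mu=\mu_\theta$. If $x$ and $\theta'$ are as in Lemma 6 and also $\sup_td_t(\theta',\theta_x)\le\varepsilon$, then
$$H(\operatorname{Law}(x)|\mu)+\sup_{t\le T}d_t(\theta',\theta)^2\le C\kappa(1+T)e^{C\kappa^2\beta^4T}\varepsilon^2 .$$

*Proof.* Apply Lemma 6 to the solution of (2) with kernels $\theta'$, taking $\varepsilon=0$ and $\kappa=1+T$. This gives $d_t(\mathcal T\theta',\mathcal T\theta)^2\le C_T\int_0^td_s(\theta',\theta)^2ds$. So the Picard iterates are Cauchy, and there is at most one fixed point.

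The laws $\mu_\theta$ have uniformly bounded entropy relative to $P_0$, so they are tight. As the paths are bounded, the kernels $\mathcal T\theta$ are equicontinuous. The Picard limit therefore lies in $\Theta$.

For the last claim, combine $\delta_t^2\le2\varepsilon^2+2d_t(\theta_x,\mathcal T\theta)^2$ with Lemma 6. A multiple of $e^{4\Lambda t}$ is a supersolution of the resulting integral inequality. ∎

By uniqueness, the laws $\mu$ are consistent in $T$.

## 4. The averaged law

Put $\varepsilon_N=N^{-1}$ for unskewed disorder and $\varepsilon_N=N^{-1/2}$ otherwise.

**Lemma 8.** Let $e=\{i,j\}$ and $\mathcal G\subset\sigma(X_{[0,t]},J_{-e})$. Then $E[J_{ij}|\mathcal G]=\mathcal O(1/N)$. If $i\ne j$, then, with $S$ computed on $[0,t]$,
$$E[J_{ij}|\mathcal G]=\frac{\beta^2}NE[S_{ij}+\gamma S_{ji}|\mathcal G]+\mathcal O(\varepsilon_N/N).$$

*Proof.* It suffices to take $\mathcal G=\sigma(X_{[0,t]},J_{-e})$. The vector $Z=S_e+G_eJ_e$ is $\mathcal G$-measurable and has sub-Gaussian norm at most $C(1+T)$.

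Let $a$ be an independent copy of $J_e$, with covariance $\Sigma$. Put $\psi(a)=\exp(a\cdot Z-\frac12a^\top G_ea)$. Bayes' formula gives $E[J_e|\mathcal G]=E_a[a\psi]/E_a\psi$. Taylor expansion gives
$$E_a\psi=1+\mathcal O(N^{-1}),\qquad E_a[a\psi]=\Sigma Z+\tfrac12E_a\big[a\big((a\cdot Z)^2-a^\top G_ea\big)\big]+\mathcal O(N^{-2}).$$
Each remainder is bounded by the stated power of $N$ times $C(1+T+|Z|)^3e^{C|Z|^2/N}$, and this factor is $\mathcal O(1)$.

The cubic term is $\mathcal O(N^{-3/2})$ and vanishes for unskewed disorder when $i\neq j$. Jensen's inequality gives $E_a\psi\ge e^{-CT/N}$. This proves the first claim, and the second with $Z$ in place of $S_e$. Finally, $E[Z-S_e|\mathcal G]=G_eE[J_e|\mathcal G]=\mathcal O(1/N)$. ∎

**Lemma 9 (entropic Bessel inequality).** Let $(Z_0,\dots,Z_n)$ have density $e^\ell$ with respect to a product probability measure $Q=\bigotimes Q_l$. For every random variable $\Psi$,
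$$\sum_{l=1}^n\big\|E[\Psi|Z_0,Z_l]-E[\Psi|Z_0]\big\|_2^2\le C\|\Psi\|_4^2\,(1+\|\ell_+\|_2).$$

*Proof.* First let $Z_0$ be trivial, and normalize so that $E\Psi=0$ and $\|\Psi\|_4=1$. Put $\rho=1+\Psi^2$ and $\tilde P=\rho P/E\rho$. Since $E\rho\ge1$ and $\|\rho\|_2\le2$, the $\tilde P$-law of $Z$ has entropy at most $\log4+2\|\ell_+\|_2$ relative to $Q$.

Given a variable $\phi$ with $|\phi|\le1$, let $\sigma=\pm1$ be a random sign with conditional mean $\phi$. Pinsker's inequality and superadditivity of entropy relative to a product give
$$\sum_l\widetilde{\operatorname{Var}}\big(\tilde E[\phi|Z_l]\big)\le2\sum_l\tilde I(\sigma;Z_l)\le2\sum_l\tilde EH\big(\tilde P_{Z_l|\sigma}\big|Q_l\big)\le2\tilde EH\big(\tilde P_{Z|\sigma}\big|Q\big).$$
The last expression equals $2\tilde I(\sigma;Z)+2H(\tilde P_Z|Q)$, which is at most $C(1+\|\ell_+\|_2)$.

Apply this to $p_l=\tilde E[\Psi/\rho|Z_l]$ and $q_l=\tilde E[1/\rho|Z_l]$. We have $\tilde Ep_l=0$, $\tilde Eq_l\ge\frac12$, $p_l^2\le q_l$ and $E[\Psi|Z_l]=p_l/q_l$. Splitting according to whether $q_l\ge\frac14$,
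$$E\big[E[\Psi|Z_l]^2\big]=E\rho\cdot\tilde E[p_l^2/q_l]\le8\,\widetilde{\operatorname{Var}}\,p_l+32\,\widetilde{\operatorname{Var}}\,q_l .$$
Summing over $l$ proves this case.

In general, condition on $Z_0$. This replaces $\ell$ by $\ell-\ell_0$, where $\ell_0$ is the log-density of $Z_0$. By (F3), $\|(\ell-\ell_0)_+\|_2\le\|\ell_+\|_2+C$. Average over $Z_0$ and use Cauchy–Schwarz. ∎

**Proposition 10.** Let $\kappa\in[1,1+T]$ bound the operator norms of the covariance kernels of $\mu$ and of $X^1$. Then, with an absolute constant in the exponent,
$$H(\bar P^k|\mu^{\otimes k})\le C_T\big(k^2N^{-2}+e^{C\kappa^2\beta^4T}k\varepsilon_N^2\big).$$

This proves the entropy bounds of Theorem 2.

*Proof.* Write $x=X^1$ and $h=(JX)^1$. The *bath* $\mathcal B=(J^\circ,X^\circ)$ consists of the couplings and spins with indices at least 2. Let $P^\circ$ be its law, with expectation $E^\circ$, when spin 1 is deleted.

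The process $\tilde W^j=W^j+J_{j1}\int x$, for $j\ge2$, is a function of $\mathcal B$ and is Brownian under $P^\circ$. Define $\theta^\circ\in\Theta$ by
$$\hat K(s,u)=\frac{X^\circ_s\cdot X^\circ_u}N,\qquad K^\circ=E^\circ\hat K,\qquad\int R^\circ(s,u)f(u)\,du=E^\circ\Big[\frac1NX_s^\circ\cdot\int f\,d\tilde W\Big].$$
Let $\mathcal G_t=\sigma(J^\circ,X_{[0,t]})$. Hats on $J$, $S$ and $h$ denote conditional expectation given $\mathcal G_t$. In this proof, $m^t=m^t_{\theta^\circ}(x)$ and $\eta^t_s=\hat h_s-m_s^t$.

*Step 1: the smoothing equation.* We have
$$\hat S_{1j}=\int_0^tX^j(db-\hat h\,du),\qquad\hat S_{j1}=\int_0^tx\,d\tilde W^j+\mathcal O(1/N).$$
Insert Lemma 8 into $\hat h_s=\sum_j\hat J_{1j}X_s^j$. This gives
$$\eta^t_s+\beta^2\int_0^t\hat K(s,u)\eta^t_u\,du=\Gamma_s+\mathcal O(\varepsilon_N), \tag{13}$$
where
$$\Gamma_s=\frac{\beta^2}NX_s^\circ\cdot\Big(\int_0^tX_u^\circ(db_u-m^t_u\,du)+\gamma\int_0^tx\,d\tilde W\Big)-m_s^t .$$

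*Step 2: the size of $\Gamma$.* Under $P_0\otimes P^\circ$, equation (11) says that $\Gamma_s$ has conditional mean zero given $x$. Write $\int X^\circ db=X_t^\circ b_t-\int b\,dX^\circ$ and apply Lemma 5 with $x$ frozen:
$$\|\Gamma_s(x,\cdot)\|_{L^q(P^\circ)}\le C_Tq^4N^{-1/2}\mathcal N(x),\qquad\mathcal N(x)=1+\sup|b|+\int_0^t|m^t| . \tag{14}$$

Let $P$ be the true law of $(x,\mathcal B)$. By Lemma 8, the projected drift $(\hat h_t,(\hat J_{j1}x_t)_j)$ of $(b,\tilde W)$ has norm $\mathcal O(1)$. By (F4), $\log dP/d(P_0\otimes P^\circ)=\mathcal O(1)$. By (F4) and (10), also $\mathcal N(x)=\mathcal O(1)$.

So (F3) transfers Lemma 5 for the bath, and the bound (14) on $\Gamma_s/\mathcal N$, to $P$. Together with (13) and (10), this gives
$$\hat K-K^\circ=\mathcal O(N^{-1/2}),\qquad\Gamma_s=\mathcal O(N^{-1/2}),\qquad\eta_s^t=\mathcal O(N^{-1/2}). \tag{15}$$

*Step 3: the residual.* Let $Q=\mu_{\theta^\circ}\otimes P^\circ$, which is equivalent to $P$. The difference of their projected drifts is $v_t=(\eta^t_t,(\hat J_{j1}x_t)_j)$, and $|v_t|=\mathcal O(N^{-1/2})$. In particular,
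$$H(P|Q)\le C_T/N. \tag{16}$$

Let $\zeta$ be the first time at which $\int|v|^2$ reaches 1. Let $M=dQ/dP$ on $\mathcal G_{t\wedge\zeta}$. This stopped exponential martingale has bounded moments, so the Burkholder–Davis–Gundy inequality gives $M-1=\mathcal O(N^{-1/2})$. Markov's inequality gives $P(\zeta\le t)\le C_TN^{-8}$. Hence $Q(\zeta\le t)=E[M;\zeta\le t]\le C_TN^{-4}$.

Let $\phi$ be a function of $x_{[0,t]}$ with $|\phi|\le1$. Then $E_Q[\phi\Gamma_s]=0$, and $\|\Gamma_s\|_{L^2(Q)}\le C_T$ by (14). Therefore
$$|E[\phi\Gamma_s]|\le E|\phi\Gamma_s(1-M)|+(E_P+E_Q)\big[|\Gamma_s|;\zeta\le t\big]\le C_T\big(\|\phi\|_2N^{-1}+N^{-2}\big).$$
Put $\bar\Gamma=E[\Gamma_s|x_{[0,t]}]$ and take $\phi=\bar\Gamma\mathbf 1_{|\bar\Gamma|\le1}$. Since $E[\bar\Gamma^2;|\bar\Gamma|>1]\le E\Gamma_s^4\le C_TN^{-2}$, we get $\|\bar\Gamma\|_2\le C_T/N$.

By (15), replacing $\hat K$ by $K^\circ$ in (13) costs $\mathcal O(1/N)$. Conditioning (13) on $x_{[0,t]}$ now gives
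$$\|r_t^{\theta^\circ}(s)\|_2\le C_T\varepsilon_N. \tag{17}$$

*Step 4: self-consistency.* For $\|f\|_{(t)}=1$, let $F$ be $N^{-1}X_t^\circ\cdot\int_0^tfX^\circ$ or $N^{-1}X^\circ_t\cdot\int_0^tf\,d\tilde W$. By Step 2, $F-E^\circ F$ has $L^2$ norm at most $C_TN^{-1/2}$ under both $P$ and $Q$. So (F1) and (16) give $|EF-E^\circ F|\le C_T/N$.

Replacing $\tilde W$ by $W^\circ$ changes $EF$ by $N^{-1}\sum_jE[X_t^j\hat J_{j1}\int fx]$, which is at most $C_T/N$ in absolute value. By exchangeability, $d_t(\theta^\circ,\theta_x)\le C_T/N$. Proposition 7 yields
$$H(\bar P^1|\mu)+\sup_td_t(\theta^\circ,\theta)^2\le C_Te^{C\kappa^2\beta^4T}\varepsilon_N^2 . \tag{18}$$

*Step 5: many spins.* Let $\Psi^i_t=E[(JX_t)^i|X_{[0,t]}]-m^t_t(X^i)$. By (15) and exchangeability, $\Psi_t^i=\mathcal O(N^{-1/2})$. So (F4) gives $\log d\bar P^N/d\mu_{\theta^\circ}^{\otimes N}=\mathcal O(1)$ on every interval $[0,t]$.

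By (F4), exchangeability and Pythagoras' theorem,
$$H(\bar P^k|\mu^{\otimes k})=kH(\bar P^1|\mu)+\frac k2\int_0^T\big\|E[\Psi_t^1|X^1_{[0,t]},\dots,X^k_{[0,t]}]-E[\Psi^1_t|X^1_{[0,t]}]\big\|_2^2\,dt .$$
For $k\ge2$, apply Lemma 9 with $Z_0=X^1_{[0,t]}$. Group the other spins into $\lfloor\frac{N-1}{k-1}\rfloor$ blocks of size $k-1$ and one leftover block. The full blocks contribute equally, so the integrand is at most $C_T(k/N)N^{-1}$. Together with (18), this proves the proposition. ∎

## 5. Information about the disorder

From now on the field is zero. Let $A=\{1,\dots,k\}$, and let $X^\circ$ now denote the spins outside $A$. Fix a good $J$. We work on an interval $[t_0,t_0+T]$ in one of two settings.

**(i)** $t_0=0$, and $\bar X=X^A$.

**(ii)** $M_0\beta\le\epsilon_0$, $T\geq 1$ is fixed, and $t_0$ is arbitrary. For $i\in A$, let $\bar X^i$ start from $0$ at time $t_0$ and be steered to $X^i$ as in Lemma 2, with $h=(JX)^i$. Then $\bar X=X^A$ after time $t_0+1$. Given $\bar X$, the gap $X^A-\bar X$ solves an ordinary differential equation. So $X^A$ is a causal function of $(X^A_{t_0},\bar X)$.

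Let $\mathcal B$ be the path of $X^\circ$ on the interval. In case (ii), include the whole past $X_{[0,t_0]}$ in $\mathcal B$. Let $P_J^\circ$ be the law of $\mathcal B$ when the spins in $A$ are deleted at time $t_0$.

Let $\pi$ be the true conditional law of $\mathcal B$ given $\bar X$, with expectation $\langle\cdot\rangle$. Put $D=H(\pi|P_J^\circ)$.

**Proposition 11.** With $S$ and $G_e$ computed on $[t_0,t_0+T]$, and with constants independent of $t_0$,
$$E_JD^3\le C_Tk^3,\qquad E_J\|\langle S\rangle\|_F^2\le C_Tk^2,\qquad\sum_eE_J\|\langle S_eS_e^\top-G_e\rangle\|_F^2\le C_TNk^2 .$$

*Proof. The entropy $D$.* Compare the law of $(\bar X,\mathcal B)$ with the product of the free law and $P^\circ_J$. Under the product, the driving processes $(\bar b,\tilde W)$ are Brownian. Under $P_J$, their increments are $dW+v\,dr$, where:

* for $i\in A$, $v^i=(JX)^i$, plus a bounded steering drift in case (ii);
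* for $j\notin A$, $v^j=\sum_{i\in A}J_{ji}X^i$, so that $\sum_{j\notin A}(v^j)^2\le\|J\|^2k$.

In zero field $E_JX_r=0$. By Lemma 4, each $(JX_r)^i$ is therefore centred and $C_T$-sub-Gaussian. Hence the log-density $\ell=\int v\cdot dW+\frac12\int|v|^2$ has $L^3$ norm at most $C_Tk$.

We have $0\le D=\langle\ell\rangle-\bar\ell$, where $\bar\ell$ is the log-density of $\bar X$. So (F3) gives the first bound.

Under $P_J^\circ$, the vector $X_r^\circ$ is centred, and it is $C_T$-concentrated by the proof of Lemma 4. By (F2) and $|X^A|^2\le k$,
$$\langle(z\cdot X_r)^2\rangle\le C_T(k+D)\quad\text{for all unit vectors }z\in\mathbb R^N. \tag{19}$$
This holds for all $z$ simultaneously, so $z$ may depend on $\bar X$.

*Rows outside $A$.* Freeze $\bar X$. Then $X$ and $v$ are adapted to the filtration of $\mathcal B$. Apply (F5) to $\tilde W$. Under $\pi$, we obtain $dW^i=u^i\,dr+d\bar W^i$ for $i\notin A$, where $\bar W$ is Brownian and
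$$D_i:=\Big\langle\int(u^i)^2\Big\rangle\quad\text{satisfies}\quad\sum_{i\notin A}D_i\le C_T(k+D).$$
The stochastic integrals computed under $\pi$ agree with the original ones for almost every $\bar X$, because both are limits of the same Riemann sums.

Thus row $i$ of $\langle S\rangle$ equals $\langle\int u^iX\,dr\rangle$. By (19), its squared norm is at most $C_TD_i(k+D)$. These rows contribute at most $C_T(k+D)^2$ to $\|\langle S\rangle\|_F^2$.

*Rows in $A$.* The $k^2$ entries with $i,j\in A$ satisfy $E_JS_{ij}^2\le T$. The remaining entries of row $i\in A$ form the vector
$$\int X^\circ dW^i=\Big(X^\circ_{t_0+T}\,\bar b^i_{t_0+T}-\int\bar b^i\,dX^\circ\Big)-\int v^iX^\circ dr .$$
Freeze $\bar b^i$. Under $P_J^\circ$, every unit projection of the bracket is centred, by sign symmetry. It is $C_T\sup|\bar b^i|$-sub-Gaussian, by Lemma 4 applied on unit intervals. By (F2) and (19),
$$\Big|\Big\langle\int X^\circ dW^i\Big\rangle\Big|^2\le C_T(k+D)\Big(\sup|\bar b^i|^2+\Big\langle\int(v^i)^2\Big\rangle\Big).$$
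By Cauchy–Schwarz, the expectation is at most $C_Tk$. Summing over $i\in A$ proves the second bound.

*Second order.* At most $(k+1)N$ edges are loops or meet $A$, and each contributes at most $C_T$.

For any other edge $e=\{i,j\}$, Itô's formula writes the entries of $S_eS_e^\top-G_e$ as sums of integrals against $W^i$ and $W^j$. Their integrands are bounded by $2|S_e(r)|$, where $S_e(r)$ is the integral up to time $r$. Also $\langle|S_e(r)|^2\rangle\le C_T(1+D_i+D_j)$. Only the drifts $u^i,u^j$ contribute to the $\pi$-mean, so
$$\|\langle S_eS_e^\top-G_e\rangle\|_F^2\le C_T(k+D)(D_i+D_j).$$
The sum over these edges is at most $C_TN(k+D)^2$. ∎

**Proposition 12.** $I(J;X^A_{[0,T]})\le C_Tk^2/N$.

*Proof.* Write $Y=X^A_{[0,T]}$. Independence of the edges gives $I(J;Y)\le\sum_eI(J_e;Y|J_{-e})$.

Mutual information is at most the mean relative entropy of the conditional law with respect to any fixed reference law. Given $J_{-e}$, take as reference the law of $Y$ at a fixed value of $J_e$. Average this value over $\{|J_e|\le C/\sqrt N\}$, an event of probability at least $1/2$. Bounding entropy by the $\chi^2$ divergence gives
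$$I(J_e;Y|J_{-e})\le2E\big[\mathbf 1_{|J_e|\le C/\sqrt N}\,\langle\mathcal L_e-1\rangle^2\big].$$

Iterating the equation of the exponential martingale (5) gives
$$\mathcal L_e-1=\delta_e\cdot S_e+\tfrac12\delta_e^\top(S_eS_e^\top-G_e)\delta_e+\mathcal R_e,\qquad E_J\mathcal R_e^2\le T^3|\delta_e|^6e^{T|\delta_e|^2}.$$
On the event above, $|\delta_e|\le|J'_e|+C/\sqrt N$. Integrating over $J_e'$ yields
$$I(J;Y)\le C_T\sum_e\Big(N^{-1}E|\langle S_e\rangle|^2+N^{-2}E\|\langle S_eS_e^\top-G_e\rangle\|_F^2+N^{-3}\Big).$$
Use Proposition 11, in setting (i), for good $J$. Bad $J$ contribute at most $C_TNe^{-c\sqrt N}$. ∎

## 6. Proof of Theorems 1 and 2

**Upper bounds.** The entropy bound in Theorem 1 follows from (4) and Propositions 10 and 12.

For fixed $k$ and a fixed window, this bound shows that $\mu^{\otimes k}$ is a total variation limit of laws $P^k_J$ with $J$ good. It therefore inherits the concentration of Lemma 4(a), with a constant independent of $k$. By (F6),
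$$\mathcal W_2^2(\cdot,\mu_{[t]}^{\otimes k})\le CH(\cdot|\mu_{[t]}^{\otimes k}). \tag{20}$$
If $M_0\beta\le\epsilon_0$, the constant is independent of $t$. Taking the window $[0,T]$ gives the Wasserstein bounds in both theorems. Pinsker's inequality gives the upper bound in total variation.

**A positivity fact.** We claim that $c_t:=\int_0^tK(t,u)R(t,u)\,du>0$ for small $t>0$.

Differentiating (2) along Cameron–Martin shifts gives $R(t,u)=E\varphi(t,u)$, where
$$\partial_t\varphi(t,u)=-U''(x_t)\varphi(t,u)+\gamma\beta^2\int_u^tR(t,s)\varphi(s,u)\,ds,\qquad\varphi(u,u)=1.$$
Since $U''\ge-L$, the function $\varphi$ is bounded and equals $\exp(-\int_u^tU''(x))+O(t)$. By dominated convergence, $\sup_{u\le t}|R(t,u)-1|\to0$ as $t\to0$.

If $\mu_0\ne\delta_0$, then $K(t,u)\to\int x^2d\mu_0>0$, which proves the claim. If $\mu_0=\delta_0$, then $x$ leaves $[-\frac12,\frac12]$ before time $t$ with probability $O(t^4)$. So $\|x_t-w_t\|_2=O(t)$ and $K(t,u)=u+O(t^{3/2})$. Hence $c_t\sim t^2/2$.

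**Lower bounds.** Fix such a $t\le T$, and assume $\gamma>-1$. By (17), (18) and Step 4 of Proposition 10,
$$E[X^1_t(JX_t)^1]\longrightarrow\beta^2(1+\gamma)c_t>0.$$
Let $\Xi_J(x)=\sum_{i\ne j\le k}J_{ij}x_t^ix_t^j$. By exchangeability, for large $N$ and $k\ge2$,
$$E\,\Xi_J(X)\ge ck^2/N,\qquad\text{whereas}\qquad\int\Xi_J\,d\mu^{\otimes k}=0. \tag{21}$$
The Lipschitz constant of $\Xi_J$ is at most $2\sqrt k$ times the norm of the off-diagonal part of the $k\times k$ corner of $J$. Its second moment is therefore at most $Ck^2/N$. Cauchy–Schwarz and (21) give $E\mathcal W_2^2\ge ck^2/N$. Then (20) gives the entropy lower bound.

For total variation, let $P$ be the law of $(J,X^A)$ and let $Q=\operatorname{Law}(J)\otimes\mu^{\otimes k}$. Then $\mathrm{TV}(P,Q)=E\,\mathrm{TV}(P_J^k,\mu^{\otimes k})$.

Put $\alpha=k/\sqrt N$ and $Z=\Xi_J/\alpha$. We have $H(P|Q)\le C\alpha^2$ and $E_PZ-E_QZ\ge c\alpha$. Conditioning on the paths shows that $Z$ is $C$-sub-Gaussian under $Q$. For $Z'=Z\mathbf 1_{|Z|>M}$, (F1) and (F2) give
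$$|E_PZ'-E_QZ'|\le C\alpha\big(\alpha+o_{M\to\infty}(1)\big).$$
This is at most $c\alpha/2$ if $M$ is large and $\alpha\le\alpha_0$ is small. Then $2M\,\mathrm{TV}(P,Q)\ge c\alpha/2$. Larger $k$ follow because total variation increases with $k$. ∎

*Remark.* The Wasserstein upper bound of Theorem 1 also holds for the exchangeable initial laws of [AH], which are at bounded $\mathcal W_2$ distance from $\mu_0^{\otimes N}$. Couple the initial conditions exchangeably and use the same $J$ and $W$. By Lemma 1, this adds at most $Ck/N$ to $E\mathcal W_2^2$.

## 7. Proof of Theorem 3

Assume $M_0\beta\le\epsilon_0$. Put $t_N=1+6\lambda^{-1}\log N$ and $Y=X^A_{[t,t+\tau]}$. Constants may depend on $\tau$ but not on $t$.

**Step 1: local loss of memory.** Let $J$ be good and $s\le t-1$. Run (1) from two arbitrary laws at time $s$. For a set $B$ of $k$ spins, let $\mathcal K^B$ and $\mathcal K'^B$ be the two laws of $X^B_{[t,t+\tau]}$. We claim that
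$$\binom Nk^{-1}\sum_BH(\mathcal K^B|\mathcal K'^B)\le Cke^{-\lambda(t-s)}. \tag{22}$$

First start $X$ and $X'$ from points $x$ and $x'$ at time $t-1$, with the same noise, and put $\Delta=X-X'$. Construct a third process $X''$ from $x'$, again with the same noise. For $i\in B$, steer $X''^i$ to $X^i$ as in Lemma 2, with $h=(JX)^i$. The other coordinates follow (1).

Then $X''^B=X^B$ on the window. Also, $X''$ solves (1) with an extra drift $v$ supported in $B$, and
$$|v|\le|(J\Delta)^B|+\|J\||X'-X''|+C|(x-x')^B|.$$
On $B$ we have $|(X'-X'')^B|\le|\Delta^B|+|(x-x')^B|$. Outside $B$, Lemma 1 bounds $\sup|(X'-X'')^{B^c}|^2$ by $C\int|(X'-X'')^B|^2$. By (F4) and data processing,
$$H(\mathcal K^B|\mathcal K'^B)\le\frac12E\int|v|^2\le C|(x-x')^B|^2+CE\int\big(|\Delta^B|^2+|(J\Delta)^B|^2\big).$$
The average over $B$ is at most $C(k/N)|x-x'|^2$.

For general laws at time $s$, use Lemma 3 and Kantorovich duality. Since the cube has diameter $2\sqrt N$, the states at time $t-1$ can be coupled with $E|x-x'|^2\le CNe^{-\lambda(t-s)}$. Joint convexity of entropy gives (22).

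**Step 2: the averaged law up to time $t_N$.** For good $J$, the map $x\mapsto E_J[X_r|X_0=x]$ is odd and $\omega(r)$-Lipschitz. Its norm is therefore at most $\omega(r)\sqrt N$. By the Markov property and exchangeability,
$$|E[X_t^1X_s^1]|\le Ce^{-\lambda|t-s|}+P(J\text{ bad}).$$
Letting $N\to\infty$ gives $|K(t,s)|\le Ce^{-\lambda|t-s|}$.

So for $T=t_N+\tau$ and large $N$, Proposition 10 applies with $\kappa$ depending only on $L$. Choose $\beta_0\le\epsilon_0/M_0$ so small that the exponential factor there is $O(\sqrt N)$. For unskewed disorder,
$$H(\bar P^k_{[t]}|\mu^{\otimes k}_{[t]})\le C(\log N)^Ck^2N^{-3/2}\le Ck^2/N,\qquad t\le t_N. \tag{23}$$

**Step 3: information up to time $t_N$.** For any disorder, Proposition 12 gives $I(J;Y)\le C(\log N)^Ck^2/N$. We now remove the logarithm for Gaussian disorder. The case $t\le1$ is covered by Proposition 12, so let $1<t\le t_N$.

Let $p_J(y)$ be the density of $Y$ relative to its free law. By Girsanov's theorem, $\nabla_J\log p_J(Y)=E_J[S|Y]$, with $S$ computed on $[0,t+\tau]$. Apply the Gaussian log-Sobolev inequality to $J\mapsto p_J(y)$ and integrate over $y$:
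$$I(J;Y)\le\frac CN\,E\|E_J[S|Y]\|_F^2. \tag{24}$$
Bad $J$ contribute at most $CN(t+\tau)e^{-c\sqrt N}$.

For good $J$, split $[0,t+\tau]$ into $[t-1,t+\tau]$ and intervals of length at most one ending at $t-1,t-2,\dots$. On the first of these, use Proposition 11 in setting (ii), with $t_0=t-1$. Since $Y$ is a function of $\bar X$, this part of $E_J[S|Y]$ has mean squared norm at most $Ck^2$.

Now take an interval ending at $s\le t-1$, and let $S^{(s)}$ be its contribution to $S$. Let $D_s$ be the entropy of the law of $X_{[0,s]}$ given $Y$, relative to its law under $P_J$. Apply (F5) and (F2) as for the rows outside $A$ in Proposition 11. They now apply to every row and give
$$\|E_J[S^{(s)}|Y]\|_F^2\le CD_s(1+D_s).$$

Convexity and data processing give $D_s\le E_J[D|Y]$, so $E_JD_s^3\le Ck^3$. By the Markov property, $E_JD_s$ is the mutual information of $X_s$ and $Y$ under $P_J$. Goodness is invariant under permutations of the spins, so (22) and exchangeability give
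$$E[D_s;J\text{ good}]\le Cke^{-\lambda(t-s)}.$$
Interpolating between the first and third moments,
$$E[D_s(1+D_s);J\text{ good}]\le Ck^2e^{-\lambda(t-s)/2}.$$
Sum over the intervals using Minkowski's inequality. Then (24) gives $I(J;Y)\le Ck^2/N$.

Combining this with (23), the window version of (4), Pinsker's inequality and (20) proves the bounds of Theorem 3 for $t\le t_N$.

**Step 4: later times.** Let $t\ge t'\ge1$. Apply (22) to the dynamics started from $\operatorname{Law}(X_{t-t'}|J)$ and from $\mu_0^{\otimes N}$. This gives
$$E\big[H(P^k_{J,[t]}|P^k_{J,[t']});J\text{ good}\big]\le Cke^{-\lambda t'} .$$
Take $k=1$ and let $N\to\infty$. Convexity and lower semicontinuity of entropy give $H(\mu_{[t]}|\mu_{[t']})\le Ce^{-\lambda t'}$. This proves the exponential convergence of $\mu_{[t]}$.

Finally, take $t'=t_N$. For $t\ge t_N$, both $E\,\mathrm{TV}(P^k_{J,[t]},P^k_{J,[t_N]})$ and $\mathrm{TV}(\mu_{[t]}^{\otimes k},\mu_{[t_N]}^{\otimes k})$ are at most $CN^{-2}$. Since $\mathcal W_2^2\le4k\,\mathrm{TV}$, the triangle inequality extends the bounds at $t_N$ to all later times. ∎
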